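\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[2]{\medskip\noindent\textbf{\underline{Step #1.}} [#2]\par\smallskip}

\title{Rigidity of metric measure spaces whose heat kernel is Euclidean at finitely many times}
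\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carron and Tewodrose proved that a complete metric measure space is a Euclidean space if it carries a Dirichlet form whose heat kernel is given by the Euclidean formula at all times. We show that it is enough to know this formula at six suitably placed times, which can be chosen in terms of the dimension alone. It is also enough to know it to second order in time at a single instant, and this order is optimal. No curvature bound, locality, connectedness or stochastic completeness is assumed. We also treat unbounded sets of times, and we show that two times do not suffice.
\end{abstract}

\tableofcontents

\section{Introduction}

The heat kernel of $\R^n$ is expressed in terms of the distance and the dimension only. Its formula therefore makes sense on any metric space $(X,\dist)$: given $\alpha>0$, one sets
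\begin{equation}\label{eq:g}
g_t(x,y):=\frac{1}{(4\pi t)^{\alpha/2}}\,e^{-\frac{\dist^2(x,y)}{4t}}.
\end{equation}
Suppose that $X$ also carries a measure $\mu$ and a symmetric Dirichlet form $\cE$, with generator $L$ and semi-group $(P_t)_{t>0}$. We call $t>0$ a \emph{Euclidean time} if $P_t$ is the integral operator with kernel $g_t$. We say that $(X,\dist,\mu,\cE)$ \emph{is Euclidean} if $\alpha$ is an integer and an isometry of $X$ onto $\R^\alpha$ sends $\mu$ to the Lebesgue measure and $\cE$ to the Dirichlet energy. Our starting point is the following result \cite[Theorem 1.1]{CT}.

\begin{theorem}[Carron--Tewodrose]\label{th:CT}
Let $(X,\dist,\mu)$ be a complete metric measure space with a symmetric Dirichlet form $\cE$. If every $t>0$ is a Euclidean time, then $(X,\dist,\mu,\cE)$ is Euclidean.
\end{theorem}

The proof in \cite{CT} uses both limits $t\to0$ and $t\to+\infty$. Analyticity in time reduces the hypothesis to a set of times with an accumulation point in $(0,+\infty)$, but it says nothing about finite sets. Nor does a compactness argument give an exact statement, since a large flat torus satisfies the hypothesis on any bounded interval of time up to an arbitrarily small uniform error. Our main result is that finitely many times are nevertheless enough, with no additional assumption on the space or on the form.

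\begin{theorem}\label{th:main}
For any $\alpha>0$ there exists $\eps_0\in(0,1)$, depending only on $\alpha$, with the following property. Let $(X,\dist,\mu)$ be a complete metric measure space with a symmetric Dirichlet form $\cE$. Assume that there are six Euclidean times $t_0<t_1<\dots<t_5$ such that
\begin{equation}\label{eq:times}
t_0=(1-\eps)\,t_5\qquad\text{and}\qquad t_1\ge(1-\eps^5)\,t_5
\end{equation}
for some $\eps\in(0,\eps_0]$. Then $(X,\dist,\mu,\cE)$ is Euclidean.
\end{theorem}

The existence of a heat kernel at other times is not assumed. Taking an integer $n\ge\max(4,1/\eps_0)$, $\eps=1/n$ and $t_5=n^6$, we get the following consequence.

\begin{corollary}
For any $\alpha>0$ there exists an integer $N$ such that the conclusion of Theorem \ref{th:CT} holds as soon as $1,2,\dots,N$ are Euclidean times.
\end{corollary}

When the times merge into a single one, we obtain the optimal statement. We say that a Euclidean time $T$ has \emph{order $k$} if the heat kernel and its first $k$ time derivatives agree with those of \eqref{eq:g} at $T$, that is, if
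\[
p(x,y,t)=g_t(x,y)+o(|t-T|^k)\qquad\text{as }t\to T;
\]
see Definition \ref{def:time} for the precise meaning.

\begin{theorem}\label{th:jet}
Let $(X,\dist,\mu)$ be a complete metric measure space with a symmetric Dirichlet form $\cE$. If there is one Euclidean time of order two, then $(X,\dist,\mu,\cE)$ is Euclidean.
\end{theorem}

\begin{proposition}\label{prop:sharp}
Let $\alpha\ge1$. For any $0<a<b$, there is a Dirichlet form on a two-point metric measure space for which $a$ and $b$ are Euclidean times. For any $a>0$, there is one for which $a$ is a Euclidean time of order one.
\end{proposition}

Thus, for $\alpha\ge1$, the least number of times that can force rigidity is exactly three if times are counted with multiplicity. For distinct times it lies between three and six. We do not know whether three arbitrary distinct times suffice, nor whether condition \eqref{eq:times} can be removed. Our last result covers sets of times that may be too sparse to satisfy this condition.

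\begin{theorem}\label{th:large}
Let $(X,\dist,\mu)$ be a complete metric measure space with a symmetric Dirichlet form $\cE$. If the set of Euclidean times is unbounded, then $(X,\dist,\mu,\cE)$ is Euclidean.
\end{theorem}

Theorem \ref{th:CT} was applied by G.~Carron, I.~Mondello and D.~Tewodrose to limits of manifolds with a Kato bound on the Ricci curvature \cite{CMT}. In a related direction, Z.~Huang proved that a compact $\mathrm{RCD}(K,N)$ space whose heat kernel depends only on distance and time is a smooth manifold \cite{Huang}. Both works use the heat kernel at all times. A hypothesis along a sequence of times tending to infinity appears in the characterization of the round metric among smooth metrics on $\mathbb{S}^2$ by A.~Burchard and \'A.~D.~Mart\'inez \cite{BM}.

Let us describe the proof of Theorem \ref{th:main}. We measure the failure of $g_t$ to solve the heat equation by the function $Q_\beta$ defined formally by
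\[
(L-\partial_t)g_t=\beta\,g_t\,Q_\beta,\qquad\beta=1/t.
\]
For a diffusion, $Q_\beta$ would be affine in $\beta$. In general, the Markov property makes its third derivative in $\beta$ non-negative, with a size comparable to the fourth moment of the jumps. Since $Q_\beta$ is a symmetric kernel at Euclidean times, its values at four such times control this moment, and hence $Q_\beta$ on a complex disc. A weighted energy estimate, started at $t_0$, then bounds the difference between $g_t$ and the heat kernel for complex $t$. This difference vanishes at $t_1,\dots,t_5$, so that Cauchy's estimates control in turn the four values we started from. All these bounds are linear. They combine into an inequality $Y\le C\eps Y$ for a norm $Y$ of the difference, which must therefore vanish.

Several ingredients are classical. The role of the fourth moment of the jumps is the same as in Pawula's theorem \cite{Pawula}. The energy estimate follows the method of E.~B.~Davies \cite{Davies}, in its non-local form \cite{CKS}, with a time-dependent weight as in \cite{Grigoryan}. Recovering a source term from the values of a solution at fixed times is the subject of inverse problems with final overdetermination \cite{Isakov}. The proof of Theorem \ref{th:jet} uses three test functions in the manner of Korovkin's theorem \cite{Korovkin}. The proof of Theorem \ref{th:large} starts from Schoenberg's embedding \cite{Schoenberg}, which was applied to Gaussian kernels on geodesic spaces in \cite{FLH}. It does not use Theorem \ref{th:CT}, so it also gives another proof of that result.

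Section 2 fixes the notation. Section 3 collects the estimates that follow from two Euclidean times, and Section 4 contains the proof of Theorem \ref{th:main}. Theorems \ref{th:jet} and \ref{th:large} are proved in Sections 5 and 6, and Proposition \ref{prop:sharp} in Section 7.

\section{Preliminaries}

A metric measure space is here a non-empty separable metric space $(X,\dist)$ with a $\sigma$-finite Borel measure $\mu$ of full support. We always assume that $(X,\dist)$ is complete. We fix $\alpha>0$ and write
\[
\nu:=\frac\alpha2,\qquad c_t:=(4\pi t)^{-\nu},\qquad D:=\frac{\dist^2}{4},\qquad D_x:=D(x,\cdot),
\]
so that $g_t=c_te^{-D/t}$. The letters $C$ and $c$ stand for positive constants depending only on $\alpha$. Given three points $x,y,z$, we always denote by $\xi$ the increment
\[
\xi:=D_x(z)-D_x(y).
\]
The triangle inequality gives
\begin{equation}\label{eq:xi}
\xi^2\le2\,\dist^2(y,z)\big(1+\min(D_x(y),D_x(z))\big)\qquad\text{if }\dist(y,z)\le1.
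\end{equation}

\medskip
\textbf{Dirichlet forms.}

Let $\cE$ be a symmetric Dirichlet form on $L^2=L^2(X,\mu)$, not assumed to be regular or local. Its generator $L$ is self-adjoint and non-positive. The operators $P_t=e^{tL}$ preserve positivity and are contractions on $L^1$ and $L^\infty$. On complex $L^2$, they extend to a holomorphic family of contractions for $\re t>0$.

As $X$ is Polish, each $P_s$ is represented by a sub-probability kernel $P_s(y,\di z)$, and the measure $P_s(y,\di z)\mu(\di y)$ is symmetric; see for instance \cite[Section 1.2]{BGL}. We set
\[
J_s(y,\di z):=\frac{P_s(y,\di z)}{s},\qquad k_s(y):=\frac{1-P_s(y,X)}{s},\qquad L_s:=\frac{P_s-I}{s}.
\]
The operator $L_s$ is bounded, self-adjoint and non-positive, and
\begin{equation}\label{eq:Ls}
L_sf(y)=\int_X(f(z)-f(y))\,J_s(y,\di z)-k_s(y)f(y).
\end{equation}
For a bounded Borel function $f$, we use this formula to define $L_sf$ at every point. The moments of the jumps are
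\[
\kappa_j(s):=\esssup_{y\in X}\Big(k_s(y)+\int_X\min(\dist^j(y,z),1)\,J_s(y,\di z)\Big).
\]
By symmetry and the Schur test,
\begin{equation}\label{eq:Schur}
\Big\|\int_X\min(\dist^4(\cdot,z),1)\,|f(z)|\,J_s(\cdot,\di z)\Big\|_2\le\kappa_4(s)\|f\|_2.
\end{equation}

\medskip
\textbf{Euclidean times.}

\begin{definition}\label{def:time}
A number $t>0$ is a Euclidean time if $P_tf=\int_Xg_t(\cdot,y)f(y)\di\mu(y)$ almost everywhere for any non-negative $f\in L^2$. It has order $k$ if moreover $L^jP_t$ has kernel $\partial_t^jg_t$, in the same sense, for $1\le j\le k$.
\end{definition}

\begin{remark}
Suppose that $\cE$ has a symmetric heat kernel $p$ satisfying the Chapman--Kolmogorov identity at all points. Then $t\mapsto p(x,\cdot,t)$ is smooth with values in $L^2$, and its $j$-th derivative is the kernel of $L^jP_t$. Taking finite differences, we see that $T$ has order $k$ as soon as $p(x,y,t)=g_t(x,y)+o(|t-T|^k)$ for all $x,y$. No uniformity in $x,y$ is needed.
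\end{remark}

Replacing $\dist$, $\mu$ and $P_t$ by $T^{-1/2}\dist$, $T^{-\nu}\mu$ and $P_{Tt}$ divides all Euclidean times by $T$. We may thus normalize any one of them to be $1$.

\begin{lemma}\label{lem:basic}
Let $t$ be a Euclidean time.
\begin{enumerate}
\item[(i)] For any $x\in X$, $\int_Xg_t(x,\cdot)\di\mu\le1$. In particular, balls have finite measure.
\item[(ii)] For any integer $j\ge0$, the map $x\mapsto D_x^j\,g_t(x,\cdot)$ is bounded and continuous from $X$ to $L^2$.
\item[(iii)] If $t'>t$ is a Euclidean time, then $P_{t'-t}\,g_t(x,\cdot)=g_{t'}(x,\cdot)$ for any $x\in X$.
\item[(iv)] For any $s>0$, the function $q(x,y):=\int_Xg_t(x,z)P_s(y,\di z)$ is a kernel of $P_{t+s}$, and $q(x,y)=q(y,x)$ for almost every $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Markov property gives (i) for almost every $x$, hence on a dense set, hence everywhere by Fatou's lemma. For $\dist(x,x')\le1$, the function $D_{x'}^je^{-D_{x'}/t}$ is bounded by a fixed multiple of $e^{-D_x/(2t)}$, so (ii) follows from (i) and dominated convergence. Set
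\[
\chi_{x,r}:=\mu(B_r(x))^{-1}1_{B_r(x)}.
\]
By (ii), $P_t\chi_{x,r}\to g_t(x,\cdot)$ in $L^2$ as $r\to0$, and likewise for $t'$. This proves (iii). Finally, (iv) follows from $P_{t+s}=P_sP_t$, Fubini's theorem and the self-adjointness of $P_{t+s}$.
\end{proof}

\begin{lemma}\label{lem:interval}
If the Euclidean times contain a non-trivial interval, then $(X,\dist,\mu,\cE)$ is Euclidean.
\end{lemma}

\begin{proof}
Let $f,h$ be bounded functions with bounded support. Both $\langle P_tf,h\rangle$ and $\iint g_t(x,y)f(y)h(x)\di\mu(y)\di\mu(x)$ are real-analytic in $t\in(0,+\infty)$, so they agree for all $t$. By monotone convergence, every time is Euclidean. We conclude by Theorem \ref{th:CT}, or by Theorem \ref{th:large}, whose proof does not use this lemma.
\end{proof}

\medskip
\textbf{Divided differences.}

We write $F[\beta_1,\dots,\beta_j]$ for the divided differences of a function $F$. By the Hermite--Genocchi formula, $(j-1)!\,F[\beta_1,\dots,\beta_j]$ is the average of $F^{(j-1)}$ with respect to a probability measure on the convex hull of the nodes, and this measure does not depend on $F$. The formula also holds for complex nodes when $F$ is holomorphic.

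\section{First estimates for spaces with two Euclidean times}

In this section we assume that $1$ and some $a\in[1/2,1)$ are Euclidean times. The constants do not depend on $a$ or on $s$. We shall often use the bound $\|e^{-D_x/2}\|_2\le C$ given by Lemma \ref{lem:basic}(i).

\subsection{Logarithmic convexity and consequences}

\begin{lemma}\label{lem:convex}
We have $\kappa_2(s)\le C$ for any $s>0$. Moreover, for any $y,z\in X$,
\begin{equation}\label{eq:nondeg}
\|e^{-D_y}\|_2^2\ge c\qquad\text{and}\qquad\|e^{-D_y}-e^{-D_z}\|_2^2\ge c\min(\dist^2(y,z),1).
\end{equation}
\end{lemma}

\begin{proof}
For a non-zero $f\in L^2$, the function $\Theta(t):=\langle f,P_tf\rangle$ is log-convex by the spectral theorem. Hence
\begin{equation}\label{eq:logconvex}
\Theta(1+s)\ge\Theta(1)\Big(\frac{\Theta(1)}{\Theta(a)}\Big)^{\frac{s}{1-a}}.
\end{equation}
Note also that $a^{1/(1-a)}\ge1/4$.

Take $f=\chi_{y,r}$ and let $r\to0$. Then $\Theta(t)\to c_t$ for $t=a,1$, so that $\liminf\Theta(1+s)\ge c_14^{-\nu s}$. Since $\Theta(2)=\|P_1f\|_2^2\to c_1^2\|e^{-D_y}\|_2^2$, the case $s=1$ gives the first bound in \eqref{eq:nondeg}.

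Let $q$ be the kernel of $P_{1+s}$ from Lemma \ref{lem:basic}(iv). It is Lipschitz in its first variable, uniformly in the second one. For almost every $y$ and almost all $x,x'\in B_r(y)$, we thus have
\[
q(x,x')=q(y,x')+O(r)=q(x',y)+O(r)=q(y,y)+O(r).
\]
Therefore $\Theta(1+s)\to q(y,y)$, and
\[
\int_Xe^{-D(y,z)}P_s(y,\di z)\ge4^{-\nu s}\ge1-2\nu s.
\]
This means that $k_s(y)+\int_X(1-e^{-D(y,z)})J_s(y,\di z)\le2\nu$, whence $\kappa_2(s)\le C$.

Finally, take $f=\chi_{y,r}-\chi_{z,r}$ with $y\ne z$. Then $\Theta(t)\to2c_t(1-e^{-D(y,z)/t})$ for $t=a,1$. By concavity of $v\mapsto1-e^{-v}$, the limit of $\Theta(1)/\Theta(a)$ is at least $a^{\nu+1}$. The second bound in \eqref{eq:nondeg} follows from \eqref{eq:logconvex} with $s=1$.
\end{proof}

The next lemma says that any jump from $y$ to $z$ changes $D_x$ by a definite amount for a typical base point $x$.

\begin{lemma}\label{lem:detect}
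For any $y,z\in X$,
\[
\int_Xe^{-2D_y(x)}\min(\xi^4,1)\di\mu(x)\ge c\min(\dist^4(y,z),1).
\]
\end{lemma}

\begin{proof}
The integral of $e^{-2D_y}$ outside $B_{R/3}(y)$ is at most $Ce^{-R^2/36}$. By \eqref{eq:nondeg}, we can fix $R\ge4$, depending only on $\alpha$, such that its integral over $B_{R/3}(y)$ is at least $c$. If $\dist(y,z)>R$, then $\xi\ge R^2/12\ge1$ for $x\in B_{R/3}(y)$, and the result follows.

If $\dist(y,z)\le R$, then $|e^{-D_y}-e^{-D_z}|\le Ce^{-3D_y/4}\min(|\xi|,1)$. The Cauchy--Schwarz inequality gives
\[
\|e^{-D_y}-e^{-D_z}\|_2^4\le C\int_Xe^{-D_y}\di\mu\int_Xe^{-2D_y}\min(\xi^4,1)\di\mu,
\]
and we conclude by \eqref{eq:nondeg}.
\end{proof}

\subsection{A weighted energy inequality}

A Gaussian weight may change by an unbounded factor along a jump. We treat the jumps along which this happens as an error term, linear in $\kappa_4(s)$.

\begin{lemma}\label{lem:energy}
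There exists $C_0$, depending only on $\alpha$, such that the following holds. Let $x\in X$, $s>0$, $0<\eta\le1$ and $|\theta|\le\pi/4$. For a complex-valued $w\in L^2$, set $f:=e^{-\eta D_x}w$. Then
\[
\re\big(e^{i\theta}\langle e^{-\eta D_x}L_sw,f\rangle\big)\le C_0\eta^2\int_X(1+D_x)|f|^2\di\mu+C_0\eta^{-2}\kappa_4(s)\|w\|_2\|f\|_2.
\]
\end{lemma}

\begin{proof}
Double integrals are taken with respect to the symmetric measure $J_s(y,\di z)\mu(\di y)$. By \eqref{eq:Ls},
\begin{equation}\label{eq:conj}
\langle e^{-\eta D_x}L_sw,f\rangle=\langle L_sf,f\rangle+\iint(e^{\eta\xi}-1)f(z)\overline{f(y)}.
\end{equation}
The first term is real and at most $-E/2$, where $E:=\iint|f(z)-f(y)|^2$. Let $A$ be the symmetric set of pairs $(y,z)$ such that $\dist(y,z)\le1$ and $|\xi|\le1$. By \eqref{eq:xi} and Lemma \ref{lem:convex},
\[
M:=\iint_A\xi^2|f(y)|^2\le C\int_X(1+D_x)|f|^2\di\mu.
\]
Since $\xi$ is antisymmetric in $(y,z)$,
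\[
\Big|\iint_A\xi f(z)\overline{f(y)}\Big|=\Big|\iint_A\xi\operatorname{Im}\big((f(z)-f(y))\overline{f(y)}\big)\Big|\le\sqrt{EM}.
\]
On $A$ we have $|e^{\eta\xi}-1-\eta\xi|\le\eta^2\xi^2$. After multiplication by $e^{i\theta}$, the first term of \eqref{eq:conj} and the integral over $A$ have thus a total real part at most
\[
-\frac{E}{2\sqrt2}+\eta\sqrt{EM}+\eta^2M\le2\eta^2M.
\]
Outside $A$, set $m:=\min(D_x(y),D_x(z))$. Then
\[
|e^{\eta\xi}-1|\,|f(z)|\le e^{-\eta m}|w(z)|\le C\eta^{-2}\min(\dist^4(y,z),1)\,|w(z)|.
\]
The last inequality is clear if $\dist(y,z)>1$. Otherwise it follows from $1\le\xi^4\le4\dist^4(y,z)(1+m)^2$. We conclude by \eqref{eq:Schur}.
\end{proof}

We now fix $\rho\in(0,1/12]$, depending only on $\alpha$, such that $9C_0\rho^2\le1/2$, and we set
\[
\beta_*:=1+2\rho.
\]
For a complex number $\beta$ with $|\beta-1|\le\rho$, we have $\rho\le\beta_*-\re\beta\le3\rho$.

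\subsection{The defect in the heat equation}

For $s>0$ and $\re\beta>0$, define
\[
Q_\beta(x,y):=\beta^{-1}e^{\beta D(x,y)}L_s(e^{-\beta D_x})(y)-\beta D(x,y)+\nu.
\]
We omit the dependence on $s$ from the notation. With $\beta=1/t$, we have
\begin{equation}\label{eq:defect}
(L_s-\partial_t)\,g_t(x,\cdot)=\beta\,g_t(x,\cdot)\,Q_\beta(x,\cdot).
\end{equation}
Formula \eqref{eq:Ls} gives
\[
Q_\beta(x,y)=-\int_X\Big(\int_0^\xi e^{-\beta v}\di v\Big)J_s(y,\di z)-\frac{k_s(y)}{\beta}-\beta D(x,y)+\nu.
\]
The measure $J_s(y,\cdot)$ is finite and $\xi\ge-D(x,y)$. We can therefore differentiate in $\beta$ under the integral sign:
\begin{equation}\label{eq:third}
Q_\beta'''(x,y)=\int_X\Big(\int_0^\xi v^3e^{-\beta v}\di v\Big)J_s(y,\di z)+\frac{6k_s(y)}{\beta^4}.
\end{equation}

\begin{lemma}\label{lem:upper}
For any $x\in X$, $s>0$ and $|\beta-1|\le\rho$,
\[
\|e^{-\beta_*D_x}Q_\beta'''(x,\cdot)\|_2\le C\kappa_4(s).
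\]
\end{lemma}

\begin{proof}
Set $r:=D_x(y)$ and $m:=\min(D_x(y),D_x(z))$. For $v$ between $0$ and $\xi$ we have $r+v\ge m\ge0$. Since $\re\beta\ge1/2+\rho$,
\[
|e^{-\beta_*r-\beta v}|\le e^{-\rho r}\,e^{-\rho(r+v)}\,e^{-m/2}.
\]
The product of the first two factors is at most $e^{-\rho|v|}$, and also at most $e^{-\rho r}$. We use the first bound when $\dist(y,z)>1$, and the second one together with \eqref{eq:xi} when $\dist(y,z)\le1$. In both cases,
\[
e^{-\beta_*r}\Big|\int_0^\xi v^3e^{-\beta v}\di v\Big|\le C\min(\dist^4(y,z),1)\big(e^{-D_x(y)/2}+e^{-D_x(z)/2}\big).
\]
The result follows from \eqref{eq:third} and \eqref{eq:Schur}.
\end{proof}

In the converse inequality, the symmetry of the heat kernel turns an $L^2$ bound into a uniform bound on the jumps.

\begin{lemma}\label{lem:lower}
Let $\beta_1,\dots,\beta_4\in[1,2]$ be the inverses of four distinct Euclidean times. Then for any $s>0$,
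\[
\kappa_4(s)\le C\sup_{x\in X}\|e^{-\beta_*D_x}Q[\beta_1,\dots,\beta_4](x,\cdot)\|_2.
\]
\end{lemma}

\begin{proof}
Write $K:=Q[\beta_1,\dots,\beta_4]$. For $\beta\in[1,2]$ and $\xi$ of either sign, $\int_0^\xi v^3e^{-\beta v}\di v\ge c\min(\xi^4,1)$. By \eqref{eq:third} and the Hermite--Genocchi formula,
\[
K(x,y)\ge c\Big(k_s(y)+\int_X\min(\xi^4,1)J_s(y,\di z)\Big).
\]
Integrate in $x$ against $e^{-2D_y}$. Lemma \ref{lem:detect}, the first bound in \eqref{eq:nondeg} and the inequality $\beta_*+1/2\le2$ give
\[
k_s(y)+\int_X\min(\dist^4(y,z),1)J_s(y,\di z)\le C\int_Xe^{-2D_y}K(\cdot,y)\di\mu\le C\|e^{-\beta_*D_y}K(\cdot,y)\|_2.
\]
By Lemma \ref{lem:basic}(iv), each $Q_{\beta_j}$ is symmetric almost everywhere, and so is their linear combination $K$. Hence $K(\cdot,y)=K(y,\cdot)$ almost everywhere, for almost every $y$.
\end{proof}

\section{Rigidity from six times}

This section proves Theorem \ref{th:main}. We normalize $t_5=1$ and write $a:=t_0=1-\eps$ and $\beta_j:=1/t_j$. We assume $\eps\le\rho/10$, so that Section 3 applies. The constants $C$ do not depend on $\eps$ or on the six times. The symbol $o(1)$ denotes a quantity that may depend on these times and tends to $0$ as $s\to0$, uniformly in all other variables.

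Consider the sector
\[
\Omega:=\{a+re^{i\theta}\,:\,0\le r\le2\eps,\ |\theta|\le\pi/4\}.
\]
Its interior contains the closed disc with center $1$ and radius $\eps/2$. For $t=a+re^{i\theta}\in\Omega$,
\begin{equation}\label{eq:sector}
|1/t-1|\le\rho\qquad\text{and}\qquad\re(e^{i\theta}/t^2)\ge\frac1{\sqrt2}-2\rho-\rho^2\ge\frac12.
\end{equation}
For $x\in X$ and $t\in\Omega$, set
\[
u_x(t):=e^{(1/t-\beta_*)D_x}\big(g_t(x,\cdot)-P_{t-a}\,g_a(x,\cdot)\big).
\]
This is a holomorphic $L^2$-valued function in the interior of $\Omega$. The weight has modulus at most one and $\|g_t(x,\cdot)\|_2\le C$ on $\Omega$, so that
\[
Y:=\sup_{x\in X}\,\sup_{t\in\Omega}\|u_x(t)\|_2
\]
is finite. We are going to prove that $Y\le C\eps Y$.

\step{1}{The defect at the Euclidean times}
Cauchy's estimates give $\|u_x^{(5)}\|_2\le C\eps^{-5}Y$ on $[t_1,1]$. By Lemma \ref{lem:basic}(iii), $u_x$ vanishes at five points of this interval, whose length is at most $\eps^5$. Apply Rolle's theorem to the real functions $\langle u_x(\cdot),h\rangle$, with $h\in L^2$ real-valued. Each of their derivatives of order at most four has a zero in $[t_1,1]$. Hence
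\[
\|u_x^{(j)}\|_2\le CY\qquad\text{on }[t_1,1],\quad0\le j\le4.
\]
Consequently, the function
\[
F_x(\beta):=-\frac{u_x'(1/\beta)}{\beta\,c_{1/\beta}}
\]
and its first three derivatives are bounded in $L^2$ by $CY$ on $[1,\beta_1]$.

For $1\le j\le5$ we have $g_{t_j}(x,\cdot)=P_{t_j-a}\,g_a(x,\cdot)$, so that
\[
u_x'(t_j)=e^{(\beta_j-\beta_*)D_x}\,(\partial_t-L)\,g_t(x,\cdot)\big|_{t=t_j}.
\]
By the spectral theorem, $(L_s-L)P_{t_j-a}\to0$ in operator norm as $s\to0$. Comparing with \eqref{eq:defect}, we get
\[
\|e^{-\beta_*D_x}Q_{\beta_j}(x,\cdot)-F_x(\beta_j)\|_2=o(1).
\]
The nodes are fixed, so the same holds for the divided differences. Thus
\begin{equation}\label{eq:divided}
\|e^{-\beta_*D_x}Q[\beta_1,\dots,\beta_j](x,\cdot)\|_2\le CY+o(1),\qquad1\le j\le4.
\end{equation}

\step{2}{The jumps and the defect at complex times}
Lemma \ref{lem:lower} and \eqref{eq:divided} with $j=4$ give
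\begin{equation}\label{eq:kappa}
\kappa_4(s)\le CY+o(1).
\end{equation}
For $|\beta-1|\le\rho$, Newton's interpolation formula reads
\[
Q_\beta=\sum_{j=1}^3Q[\beta_1,\dots,\beta_j]\prod_{1\le i<j}(\beta-\beta_i)+Q[\beta_1,\beta_2,\beta_3,\beta]\prod_{i=1}^3(\beta-\beta_i).
\]
The sum is controlled by \eqref{eq:divided}. The last term is controlled by the Hermite--Genocchi formula, Lemma \ref{lem:upper} and \eqref{eq:kappa}. We obtain
\begin{equation}\label{eq:Qbound}
\|e^{-\beta_*D_x}Q_\beta(x,\cdot)\|_2\le CY+o(1)\qquad\text{for }|\beta-1|\le\rho.
\end{equation}

\step{3}{The energy estimate}
Fix $x\in X$ and $|\theta|\le\pi/4$. For $0\le r\le2\eps$, write $t=a+re^{i\theta}$ and $\beta=1/t$, and set
\[
w(r):=g_t(x,\cdot)-e^{(t-a)L_s}g_a(x,\cdot),\qquad\eta(r):=\beta_*-\re\beta,\qquad f(r):=e^{-\eta(r)D_x}w(r).
\]
The maps $w$ and $f$ are $C^1$ with values in $L^2$, they vanish at $r=0$, and $\|w\|_2\le C$. By \eqref{eq:sector}, $\rho\le\eta\le3\rho$ and $\eta'\ge1/2$. By \eqref{eq:defect},
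\[
w'=e^{i\theta}\big(L_sw-\beta\,g_t(x,\cdot)Q_\beta(x,\cdot)\big).
\]
Since $|e^{-\eta D_x}g_t(x,\cdot)|\le Ce^{-\beta_*D_x}$, it follows that
\[
\frac12\frac{\di}{\di r}\|f\|_2^2\le-\frac12\int_XD_x|f|^2\di\mu+\re\big(e^{i\theta}\langle e^{-\eta D_x}L_sw,f\rangle\big)+C\|e^{-\beta_*D_x}Q_\beta(x,\cdot)\|_2\|f\|_2.
\]
We apply Lemma \ref{lem:energy} to the middle term. As $C_0\eta^2\le1/2$, the resulting integral of $D_x|f|^2$ is absorbed by the first term. Using \eqref{eq:kappa} and \eqref{eq:Qbound}, we are left with
\[
\frac{\di}{\di r}\|f\|_2^2\le\|f\|_2^2+(CY+o(1))\|f\|_2.
\]
Gronwall's lemma yields $\|f(r)\|_2\le C\eps Y+o(1)$. By the spectral theorem, $e^{(t-a)L_s}\to P_{t-a}$ strongly as $s\to0$, so that $\|f(r)\|_2\to\|u_x(t)\|_2$. Taking the supremum over $x$ and $t$, we get
\[
Y\le C\eps Y.
\]

\step{4}{Conclusion}
Choose $\eps_0\le\rho/10$ such that $C\eps_0<1$. For $\eps\le\eps_0$ we obtain $Y=0$. In particular, $g_t(x,\cdot)=P_{t-a}\,g_a(x,\cdot)$ for any $x\in X$ and $t\in[a,1]$. For $h\in L^2$ and almost every $x$, this gives
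\[
\int_Xg_t(x,\cdot)\,h\di\mu=\int_Xg_a(x,\cdot)\,P_{t-a}h\di\mu=P_th(x).
\]
Hence every $t\in[a,1]$ is a Euclidean time, and Theorem \ref{th:main} follows from Lemma \ref{lem:interval}.\qed

\section{Case of a single time}

We now prove Theorem \ref{th:jet}. Here the defect is known pointwise, so that the jumps can be read on the diagonal. This is why fewer conditions are needed.

Assume that $1$ is a Euclidean time of order two. For a function $\varphi$ on $[0,+\infty)$, set
\[
\cA\varphi(r):=r\varphi''(r)+\nu\varphi'(r).
\]
The profile $\gamma_t(r):=c_te^{-r/t}$ of $g_t$ satisfies $\partial_t\gamma_t=\cA\gamma_t$. Apply $P_1$, $LP_1$ and $L^2P_1$ to $\chi_{x,r}$ and let $r\to0$. Lemma \ref{lem:basic}(ii) and the closedness of $L$ show that, at $t=1$,
\[
Lg_t(x,\cdot)=\partial_tg_t(x,\cdot)\qquad\text{and}\qquad L\,\partial_tg_t(x,\cdot)=\partial_t^2g_t(x,\cdot).
\]
Equivalently, for any $x\in X$,
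\begin{equation}\label{eq:chain}
L\big(\varphi(D_x)\big)=(\cA\varphi)(D_x)\qquad\text{for }\varphi(r)=e^{-r}\text{ and }\varphi(r)=(1+r)e^{-r}.
\end{equation}

\step{1}{The jumps are negligible}
We start with an observation. Let $\varphi$ be bounded and continuous with $\varphi(0)=1$, and let $\psi$ be continuous. Suppose that for each $x$, the bound $|L_s(\varphi(D_x))(y)-\psi(D_x(y))|\le b$ holds for almost every $y$. For $y$ outside one null set, it holds for a countable dense set of points $x$, and then for all $x$ by dominated convergence. Taking $x=y$ gives
\begin{equation}\label{eq:diagonal}
k_s(y)+\int_X\big(1-\varphi(D(y,z))\big)J_s(y,\di z)\le b+|\psi(0)|\qquad\text{for a.e.~}y.
\end{equation}

For the two functions in \eqref{eq:chain}, we have
\[
L_s\big(\varphi(D_x)\big)=\frac1s\int_0^sP_\sigma\big((\cA\varphi)(D_x)\big)\di\sigma.
\]
The right-hand side is bounded by $C$. Thus \eqref{eq:diagonal} with $\varphi(r)=e^{-r}$ and $\psi=0$ gives $\kappa_2(s)\le C$ for all $s>0$.

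The function $v:=(\cA\varphi)(D_x)$ is bounded and Lipschitz, uniformly in $x$. By the Cauchy--Schwarz inequality, $\|P_\sigma v-v\|_\infty\le C\sqrt{\sigma\kappa_2(\sigma)}\le C\sqrt\sigma$. Hence, for both functions $\varphi$,
\begin{equation}\label{eq:rate}
\|L_s(\varphi(D_x))-(\cA\varphi)(D_x)\|_\infty\le C\sqrt s.
\end{equation}
The function $\varphi(r)=(1+r)e^{-r}$ satisfies $\cA\varphi(0)=0$ and $1-\varphi(r)\ge c\min(r^2,1)$. By \eqref{eq:diagonal}, $\kappa_4(s)\le C\sqrt s$. Another use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:kappa3}
\kappa_3(s)\le\sqrt{\kappa_2(s)\kappa_4(s)}\le Cs^{1/4}.
\end{equation}

\step{2}{Extension to other exponentials}
Let $\beta\in[1,2]$, $s\le1$ and $x,y\in X$, and write $r_0:=D(x,y)$. The function
\[
\psi(r):=e^{-\beta r_0}\Big[(\beta-1)^2+\big(2\beta-\beta^2-\beta(\beta-1)(r-r_0)\big)e^{-(r-r_0)}\Big]
\]
has the same value and the same first two derivatives as $e^{-\beta r}$ at $r_0$. It is a linear combination of $1$, $e^{-r}$ and $(1+r)e^{-r}$. The coefficients are bounded independently of $\beta$ and $r_0$, because $(\beta-1)r_0e^{-(\beta-1)r_0}\le1$.

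Let $R(r):=e^{-\beta r}-\psi(r)$. The function $\ell\mapsto R(\ell^2/4)$ and its third derivative are uniformly bounded, and this function vanishes together with its first two derivatives at $\ell=\dist(x,y)$. Therefore
\[
|R(D_x(z))|\le C\min(\dist^3(y,z),1)\qquad\text{for all }z\in X.
\]
We bound $L_s(R(D_x))(y)$ and $L_s1(y)=-k_s(y)$ by \eqref{eq:kappa3}, and we use \eqref{eq:rate} for the other two components of $\psi$. Since $\cA R(r_0)=0$, we obtain
\begin{equation}\label{eq:allbeta}
\|L_s(e^{-\beta D_x})-(\beta^2D_x-\nu\beta)e^{-\beta D_x}\|_\infty\le Cs^{1/4}.
\end{equation}

\step{3}{Conclusion}
By \eqref{eq:allbeta} and Taylor's formula in time,
\[
\|P_s\,g_t(x,\cdot)-g_{t+s}(x,\cdot)\|_\infty\le Cs^{5/4}\qquad\text{for }1/2\le t<t+s\le1.
\]
Take $s=(1-t)/n$ and sum $n$ such estimates, using that $P_s$ is a contraction on $L^\infty$. Letting $n\to+\infty$, we get $P_{1-t}\,g_t(x,\cdot)=g_1(x,\cdot)$.

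For $t\in[1/2,1]$ we have $g_t\le2^\nu g_1$, so the operator $G_t$ with kernel $g_t$ is bounded on $L^2$. We have just shown that $G_tP_{1-t}=P_1=P_tP_{1-t}$. As $P_{1-t}$ has dense range, $G_t=P_t$. Theorem \ref{th:jet} now follows from Lemma \ref{lem:interval}.\qed

\section{Case of large times}

In this section we prove Theorem \ref{th:large}. Let $S$ be the set of Euclidean times, which we assume to be unbounded.

For $t\in S$, testing the inequality $P_t\ge0$ on linear combinations of the functions $\chi_{x,r}$ shows that $e^{-D/t}$ is a positive definite kernel. Letting $t\to+\infty$, we get $\sum_{i,j}\lambda_i\lambda_j\dist^2(x_i,x_j)\le0$ whenever $\sum_i\lambda_i=0$. By Schoenberg's theorem \cite{Schoenberg}, this condition characterizes the metric spaces that embed isometrically into a Hilbert space. We may thus assume that $X$ is a closed subset of a separable Hilbert space $\cH$, that $0\in X$, and that $X$ spans a dense subspace.

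For $t\in S$, let $G_tf(x):=\int_Xg_t(x,z)f(z)\di\mu(z)$, and let $\pi_{t,x}$ be the image of $g_t(x,\cdot)\mu$ under $z\mapsto z-x$. Lemma \ref{lem:basic}(i), applied at a larger Euclidean time, provides $\eta>0$ such that
\begin{equation}\label{eq:tails}
\sup_{x\in X}\int e^{\eta|v|^2}\di\pi_{t,x}(v)<+\infty.
\end{equation}
In particular, $G_t$ preserves the class of continuous functions with polynomial growth. We fix $a\in S$ and a continuous linear form $\ell$ on $\cH$.

\step{1}{Action on polynomials}
We claim that
\begin{equation}\label{eq:nilpotent}
(G_a-I)^j\ell^k=0\quad\text{on }X\qquad\text{for }0\le k<3j/2.
\end{equation}
Let $f$ be bounded with bounded support, and set $h:=(P_a-I)^jf$. By \eqref{eq:tails}, $|h|\mu$ has finite moments of all orders. Splitting the spectrum of $-L$ at $t^{-3/4}$, we find
\[
\langle h,P_th\rangle\le(at^{-3/4})^{2j}\langle f,P_tf\rangle+e^{-t^{1/4}}\|f\|_2^2.
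\]
For $t\in S$, we have $\langle f,P_tf\rangle\le c_t\|f\|_1^2$. Expanding $e^{\langle y,z\rangle/(2t)}$ in a power series, we deduce that
\[
\sum_{k\ge0}\frac1{k!\,(2t)^k}\Big\|\int_Xz^{\otimes k}e^{-\frac{|z|^2}{4t}}h(z)\di\mu(z)\Big\|^2=c_t^{-1}\langle h,P_th\rangle=O(t^{-3j/2})
\]
as $t\to+\infty$ in $S$. All the terms are non-negative, so $\int_Xz^{\otimes k}h\di\mu=0$ for $k<3j/2$. By symmetry of $g_a$, this gives $\int_Xf\,(G_a-I)^j\ell^k\di\mu=0$. As $f$ is arbitrary, \eqref{eq:nilpotent} follows by continuity.

Since $a$ is arbitrary too, the case $j=1$ shows that every $\pi_{t,x}$ is a centered probability measure.

\step{2}{A Liouville property}
For $t\in S$, the relative entropy of $g_t(x,\cdot)\mu$ with respect to $g_t(y,\cdot)\mu$ is
\[
\int_X\frac{|z-y|^2-|z-x|^2}{4t}\,g_t(x,z)\di\mu(z)=\frac{|x-y|^2}{4t}.
\]
By Pinsker's inequality, $\|g_t(x,\cdot)-g_t(y,\cdot)\|_1\le|x-y|/\sqrt{2t}$. Let $h$ be bounded and continuous with $G_ah=h$. For $f=\chi_{x,r}-\chi_{y,r}$ and an integer $n\ge t/a$,
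\[
\Big|\int_Xfh\di\mu\Big|=\Big|\int_X(P_{na}f)h\di\mu\Big|\le\|P_tf\|_1\|h\|_\infty\le\frac{|x-y|+2r}{\sqrt{2t}}\|h\|_\infty.
\]
Letting $t\to+\infty$ and then $r\to0$, we see that $h$ is constant.

\step{3}{Group structure}
The functions $m_k(x):=\int\ell^k\di\pi_{a,x}$ are bounded and continuous. Suppose that $m_0,\dots,m_{k-1}$ are constant. By the binomial formula, $m_k-G_a\ell^k$ is a polynomial in $\ell$. By \eqref{eq:nilpotent}, some power of $G_a-I$ then annihilates $m_k$. Hence $n\mapsto G_a^nm_k(x)$ is a polynomial, and it is constant because it is bounded. Thus $G_am_k=m_k$, and $m_k$ is constant by Step 2. By induction, this holds for all $k$.

By \eqref{eq:tails}, these moments determine the Fourier transform of $\pi_{a,x}$, so this measure does not depend on $x$. Its support is $X-x$. Therefore $X$ is a closed subgroup of $\cH$, and $\mu$ is invariant under its translations. All balls with a given radius have the same finite positive measure, so bounded subsets of $X$ are totally bounded. Hence $X$ is a locally compact abelian group with Haar measure $\mu$.

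\step{4}{Conclusion}
For $t\in S$, the operator $P_t=(P_a)^{t/a}$ is the convolution with $\pi_t:=\pi_{t,0}$. Plancherel's theorem and continuity give $\widehat{\pi_t}=(\widehat{\pi_a})^{t/a}$ on the dual group. We evaluate this identity on the characters $e^{i\lambda\langle v,\cdot\rangle}$ and continue analytically in $\lambda$. This shows that the continuous function
\[
\Lambda(v):=\frac1t\log\int e^{\langle v,z\rangle}\di\pi_t(z),\qquad v\in\cH,
\]
does not depend on $t\in S$.

For $x\in X$, the identity $G_t1(x)=1$ says that $\Lambda(v)=|v|^2$ at $v=x/(2t)$. These points are dense in $\cH$, because $X$ is a group spanning a dense subspace and $S$ is unbounded. Hence $\Lambda(v)=|v|^2$ everywhere, so every finite-dimensional orthogonal projection of $\pi_t$ is the centered Gaussian measure with covariance $2tI$. By \eqref{eq:tails}, $\cH$ has a finite dimension $n$. Then $\mu$ is $(4\pi t)^{(\alpha-n)/2}$ times the Lebesgue measure, for every $t\in S$. It follows that $n=\alpha$, $X=\cH$ and $P_a=e^{a\Delta}$, whence $L=\Delta$.\qed

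\section{A counterexample with two times}

It remains to prove Proposition \ref{prop:sharp}. We treat both statements at once by allowing $0<a\le b$. Let $\lambda>0$ be the solution of
\[
(e^{\lambda a}-1)(e^{\lambda b}-1)=2.
\]
Let $X=\{0,1\}$ with $\dist(0,1)=2\sqrt{\lambda ab}$, and let $\mu$ give the mass $m>0$ to each point. For $\sigma\ge0$, the Dirichlet form
\[
\cE(f,f):=\frac{m\lambda}2\big(f(0)-f(1)\big)^2+\sigma\int_Xf^2\di\mu
\]
has the heat kernel
\[
p(x,x,t)=e^{-\sigma t}\,\frac{1+e^{-\lambda t}}{2m},\qquad p(0,1,t)=e^{-\sigma t}\,\frac{1-e^{-\lambda t}}{2m}.
\]
Thus $t$ is a Euclidean time if and only if
\[
A(t):=(e^{\lambda t}-1)(e^{\lambda ab/t}-1)=2\qquad\text{and}\qquad B(t):=(4\pi t)^\nu e^{-\sigma t}(1+e^{-\lambda t})=2m.
\]
It has order one if in addition $A'(t)=B'(t)=0$.

The function $A$ equals $2$ at $a$ and at $b$. It is invariant under $t\mapsto ab/t$, so $A'(a)=0$ when $a=b$. Next, since $\nu\ge1/2$,
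\[
t\frac{\di}{\di t}\log\big(t^\nu(1+e^{-\lambda t})\big)=\nu-\frac{\lambda t}{e^{\lambda t}+1}>0.
\]
We can therefore choose $\sigma>0$ such that $B(a)=B(b)$ if $a<b$, and such that $B'(a)=0$ if $a=b$. Taking $m=B(a)/2$ completes the proof.\qed

\begin{remark}
Stochastic completeness would not restore rigidity. Indeed, one can keep $\sigma=0$ and solve the condition on $B$ for $\nu$ instead, which gives a stochastically complete example for some $\alpha\in(0,1)$. Its products with $\R^n$ are examples without isolated points.
\end{remark}

\begin{thebibliography}{CMT22}

\bibitem[BGL14]{BGL}
\textsc{D. Bakry, I. Gentil, M. Ledoux}:
\textit{Analysis and Geometry of Markov Diffusion Operators},
Grundlehren Math. Wiss. \textbf{348}, Springer, 2014.

\bibitem[BM26]{BM}
\textsc{A. Burchard, \'A. D. Mart\'inez}:
\textit{A new characterization of the round sphere},
arXiv:2611.08751 (2026).

\bibitem[CKS87]{CKS}
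\textsc{E. A. Carlen, S. Kusuoka, D. W. Stroock}:
\textit{Upper bounds for symmetric Markov transition functions},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{23} (1987), 245--287.

\bibitem[CMT22]{CMT}
\textsc{G. Carron, I. Mondello, D. Tewodrose}:
\textit{Limits of manifolds with a Kato bound on the Ricci curvature. II},
arXiv:2205.01956 (2022).

\bibitem[CT22]{CT}
\textsc{G. Carron, D. Tewodrose}:
\textit{A rigidity result for metric measure spaces with Euclidean heat kernel},
J. \'Ec. polytech. Math. \textbf{9} (2022), 101--154; arXiv:1912.10759.

\bibitem[Da87]{Davies}
\textsc{E. B. Davies}:
\textit{Explicit constants for Gaussian upper bounds on heat kernels},
Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem[FLH15]{FLH}
\textsc{A. Feragen, F. Lauze, S. Hauberg}:
\textit{Geodesic exponential kernels: when curvature and linearity conflict},
IEEE Conference on Computer Vision and Pattern Recognition (2015); arXiv:1411.0296.

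\bibitem[Gr94]{Grigoryan}
\textsc{A. Grigor'yan}:
\textit{Integral maximum principle and its applications},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994), 353--362.

\bibitem[Hu24]{Huang}
\textsc{Z. Huang}:
\textit{Compact harmonic $\mathrm{RCD}(K,N)$ spaces are harmonic manifolds},
arXiv:2412.20841.

\bibitem[Is91]{Isakov}
\textsc{V. Isakov}:
\textit{Inverse parabolic problems with the final overdetermination},
Comm. Pure Appl. Math. \textbf{44} (1991), 185--209.

\bibitem[Ko53]{Korovkin}
\textsc{P. P. Korovkin}:
\textit{On convergence of linear positive operators in the space of continuous functions},
Dokl. Akad. Nauk SSSR \textbf{90} (1953), 961--964.

\bibitem[Pa67]{Pawula}
\textsc{R. F. Pawula}:
\textit{Approximation of the linear Boltzmann equation by the Fokker--Planck equation},
Phys. Rev. \textbf{162} (1967), 186--188.

\bibitem[Sc38]{Schoenberg}
\textsc{I. J. Schoenberg}:
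\textit{Metric spaces and positive definite functions},
Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\end{thebibliography}
\end{document}
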